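\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{First mixed eigenfunctions on simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Divide the boundary of a simply connected planar Lipschitz domain into a Dirichlet arc and a Neumann arc. We prove that the first mixed Laplace eigenfunction has no interior critical points if the Dirichlet arc is a line segment, whatever the shape of the Neumann arc. More generally, this holds whenever exchanging the two boundary conditions does not lower the first eigenvalue. We reach the same conclusion on every convex domain in which the two arcs meet at angles at most $\pi/2$, and we show that this bound on the angles is optimal.
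\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subseteq\Rbb^2$ be a bounded, simply connected Lipschitz domain. Two distinct points $a,b\in\partial\Omega$ divide the boundary into open arcs $D$ and $N$. For an open arc $A\subseteq\partial\Omega$, let $H^1_A$ be the space of real functions in $H^1(\Omega)$ whose trace vanishes on $A$, and set
\[
\lambda(A)=\min_{0\ne\eta\in H^1_A}\frac{\int_\Omega|\nabla\eta|^2}{\int_\Omega\eta^2}.
\]
We write $\lambda=\lambda(D)$ and let $u$ be a minimizer for $\lambda(D)$. It is a weak solution of
\begin{equation}\label{efcn}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }D,\\
\partial_\nu u=0&\text{on }N,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal. This \emph{first mixed eigenfunction} is unique up to a factor and has no zeros in $\Omega$, so we take it to be positive. It is real-analytic in $\Omega$. It is also continuous on $\overline\Omega$, since $u\in W^{1,r}(\Omega)$ for some $r>2$ by \cite{groger}. The number $\lambda(N)$ is the first eigenvalue of the problem with the two boundary conditions exchanged.

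\begin{thm}\label{mainthm}
In each of the following cases, $u$ has no critical point in $\Omega$, and so it attains its maximum only on $N$.
\begin{enumerate}
\item[(a)] $D$ is a line segment.
\item[(b)] $\lambda(D)\le\lambda(N)$.
\item[(c)] $\Omega$ is convex and its interior angles at $a$ and $b$ are at most $\pi/2$. More generally, $N$ lies on the boundary of the convex hull of $\Omega$, and $\nu(q)\cdot\nu(q')\le0$ for almost all $q\in N$ and $q'\in D$.
\end{enumerate}
\end{thm}

Part (a) places no restriction on $N$ or on the angles at $a$ and $b$. For instance, it applies to every simply connected polygon with one Dirichlet edge. Part (b) shows that, for every choice of $a$ and $b$, at least one of the two mixed problems has no hot spots. It also has the following consequences.

\begin{cor}\label{cor}
The function $u$ has no critical point in $\Omega$ if some isometry of $\Omega$ maps $D$ into $N$. The same holds if $\operatorname{diam}D<\delta$, where $\delta>0$ depends only on $\Omega$.
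\end{cor}

Ba\~nuelos and Pang \cite{BP} asked which conditions on $D$ and $N$ force the maximum of $u$ to lie only on the boundary; see also \cite{BPP}. The question is the mixed counterpart of Rauch's hot spots conjecture. Hatcher \cite[Theorem 1.1]{hatcher} considered triangles with one or two Dirichlet edges, and Li and Yao \cite{LY} treated triangles with one Dirichlet edge independently. Part (a) extends the exclusion of interior critical points in the one-edge case from triangles to all simply connected Lipschitz domains. Part (c) contains the two-edge case when neither mixed vertex is obtuse (see Remark \ref{obtuse} for the remaining case), as well as the graph domains of \cite{hatcher}.

For convex domains with angles at most $\pi/2$ at $a$ and $b$, the boundary maximum property was known when $D$ is a segment \cite{pascu,BP} and when one of $D$ and $N$ is a circular arc \cite{BPP}. Bucur and Fragal\`a \cite{BF} proved it, together with log-concavity, when $N$ consists of two segments meeting at a non-obtuse angle. Part (c) removes these assumptions on the shapes of the arcs. Aldeghi and Rohleder \cite{AR2} proved both monotonicity of $u$ and the inequality $\lambda(D)<\lambda(N)$ for domains whose normals lie in prescribed quadrants, so their domains satisfy (b). The second assertion of Corollary \ref{cor} was proved for convex domains in \cite{hatchersmall}.

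For the pure Neumann problem, interior critical points of second eigenfunctions were recently excluded on smooth simply connected domains by OpenAI \cite{openai}, and then on rougher ones by Li \cite{li} and by Deng, Jiang, Yang and Zou \cite{DJYZ}. These theorems do not apply to \eqref{efcn}. Even when $D$ is a segment and $u$ can be reflected oddly across it, the result need not be a second Neumann eigenfunction.

Our proof of (b) does use their strategy. The idea of multiplying $\nabla u$ by functions that are real on the boundary, and inserting the products into a divergence--curl form, is from \cite{openai}. The inequality for two fixed multipliers is from \cite{DJYZ}; we give a different proof of the version we need. The divergence--curl principle for mixed conditions is from \cite{AR2}. Part (a) follows from (b) and an eigenvalue inequality, Proposition \ref{segment}. Part (c) is proved by another method, a variant of Miyamoto's nodal comparison \cite{miyamoto} in which his Bessel function is replaced by a plane wave aligned with $N$.

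The next result shows that the hypotheses cannot be relaxed very far.

\begin{prop}\label{sharp}
The function $u$ attains its maximum in $\Omega$ in the following examples.
\begin{enumerate}
\item[(i)] For each $\vartheta\in(\pi/2,3\pi/4)$, a trapezoid in which $N$ is an edge and the angles at $a$ and $b$ equal $\vartheta$.
\item[(ii)] For each $\gamma\in(0,\pi/2)$, a non-convex quadrilateral in which $D$ consists of two edges meeting at angle $\gamma$ and the angles at $a$ and $b$ are acute.
\end{enumerate}
Moreover, the hypothesis in (b) cannot be weakened to $\lambda(D)\le c\lambda(N)$ for any $c>2$.
\end{prop}

Thus $\pi/2$ is the best constant in (c), convexity cannot be dropped from (c), and one edge cannot be replaced by two in (a).

\begin{remk}\label{obtuse}
Two questions remain open. We do not know the best constant $c\in[1,2]$ in (b). We also expect, but have not been able to prove, that on a convex domain there are no interior critical points whenever the tangent to $D$ turns by at most $\pi$. By Proposition \ref{sharp}(i), no larger bound is possible.

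The simplest case of this conjecture that we do not cover is a triangle with two Dirichlet edges and an obtuse mixed vertex. That case is included in the statement of \cite[Theorem 1.1]{hatcher}, where it is deduced from the existence of a constant vector field $L$ with $Lu>0$. However, no such field exists for these triangles. The tangential derivative of $u$ takes both signs on $N$, so $L$ would have to be perpendicular to $N$. By the Hopf lemma, $Lu$ would then have opposite signs on the two Dirichlet edges.
\end{remk}

Section \ref{fields} contains the divergence--curl inequality and the comparison of $\lambda(D)$ with $\lambda(N)$. In Section \ref{disk} we prove the multiplier inequality on the disk, and in Section \ref{spectral} we deduce parts (a) and (b) and Corollary \ref{cor}. Section \ref{convex} proves part (c) and can be read independently. The examples are constructed in Section \ref{examples}.

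\section{Vector fields with mixed boundary conditions}\label{fields}

We write $\nabla^\perp=(-\partial_y,\partial_x)$ and $\curl Y=\partial_xY_2-\partial_yY_1$, and $\|\cdot\|$ denotes the norm of $L^2(\Omega)$. We use two standard facts about bounded Lipschitz domains. First, a function in $H^1_{\rm loc}$ with square integrable gradient belongs to $H^1$. Second, the Lipschitz functions vanishing near $\overline A$ are dense in $H^1_A$.

\begin{lem}\label{hodge}
There is an orthogonal decomposition $L^2(\Omega;\Rbb^2)=\nabla H^1_D\oplus\nabla^\perp H^1_N$.
\end{lem}

\begin{proof}
Both subspaces are closed, by the Poincar\'e inequality. If $\alpha$ is Lipschitz and vanishes near $\overline D$, and $\beta\in H^1(\Omega)$, then
\begin{equation}\label{stokes}
\int_\Omega\nabla\alpha\cdot\nabla^\perp\beta=\int_N\beta\,\partial_\tau\alpha,
\end{equation}
where $\tau$ is the positively oriented unit tangent. This gives orthogonality.

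Now let $Y$ be orthogonal to $\nabla H^1_D$. Then $\dv Y=0$. Since $\Omega$ is simply connected, $Y=\nabla^\perp\beta$ for some $\beta\in H^1(\Omega)$. By \eqref{stokes}, the trace of $\beta$ has zero derivative along the arc $N$. After subtracting a constant, $\beta\in H^1_N$.
\end{proof}

\begin{defn}\label{admissible}
A field $Y\in L^2(\Omega;\Rbb^2)$ is \emph{admissible} if $\dv Y$ and $\curl Y$ belong to $L^2(\Omega)$ and
\begin{equation}\label{weakbc}
\int_\Omega\Big(Y\cdot(\nabla\alpha+\nabla^\perp\beta)+\alpha\dv Y+\beta\curl Y\Big)=0
\quad\text{for all }\alpha\in H^1_D,\ \beta\in H^1_N.
\end{equation}
\end{defn}

Condition \eqref{weakbc} is the weak way of saying that $Y$ is tangent to $N$ and normal to $D$. The field $\nabla u$ is admissible, by the weak form of \eqref{efcn} and the orthogonality in Lemma \ref{hodge}. The next lemma is a form of the variational principle in \cite{AR2}.

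\begin{lem}\label{divcurl}
Every admissible field satisfies
\[
\|Y\|^2\le\frac{\|\dv Y\|^2}{\lambda(D)}+\frac{\|\curl Y\|^2}{\lambda(N)}.
\]
\end{lem}

\begin{proof}
Write $Y=\nabla\alpha+\nabla^\perp\beta$ as in Lemma \ref{hodge}. By \eqref{weakbc},
\[
\|\nabla\alpha\|^2=\int_\Omega Y\cdot\nabla\alpha=-\int_\Omega\alpha\dv Y\le\lambda(D)^{-1/2}\|\nabla\alpha\|\,\|\dv Y\|.
\]
In the same way, $\|\nabla\beta\|\le\lambda(N)^{-1/2}\|\curl Y\|$. Now add the squares.
\end{proof}

The following inequality was known for certain convex domains \cite{AR1}. The test field is of the kind Rohleder used in \cite{rohleder} to compare Neumann and Dirichlet eigenvalues.

\begin{prop}\label{segment}
If $D$ is a line segment, then $\lambda(D)\le\lambda(N)$.
\end{prop}

\begin{proof}
Place $D$ on the $x$-axis. Let $\psi\in H^1_N$ be a minimizer for $\lambda(N)$, and let $Y=(0,\psi)$. The left side of \eqref{weakbc} equals
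\[
\int_\Omega\big(\partial_y(\psi\alpha)+\partial_x(\psi\beta)\big)=\int_{\partial\Omega}\psi\,(\alpha\nu_y+\beta\nu_x).
\]
This vanishes, because $\psi=0$ on $N$ while $\alpha=\nu_x=0$ on $D$. So $Y$ is admissible, and Lemma \ref{divcurl} gives
\[
\frac{\|\partial_x\psi\|^2+\|\partial_y\psi\|^2}{\lambda(N)}=\|\psi\|^2\le\frac{\|\partial_y\psi\|^2}{\lambda(D)}+\frac{\|\partial_x\psi\|^2}{\lambda(N)}.
\]
It remains to see that $\partial_y\psi\not\equiv0$. Almost every vertical chord of $\Omega$ has an endpoint in $N$, so $\partial_y\psi\equiv0$ would force $\psi\equiv0$.
\end{proof}

\section{Two multipliers on the disk}\label{disk}

In this section functions are complex-valued, and $\partial,\db$ are the Wirtinger derivatives on the unit disk $\Dbb$. Let $V\ge0$ be a smooth function on $\Dbb$ such that
\begin{equation}\label{subcritical}
\int_\Dbb V|\eta|^2\le\int_\Dbb|\nabla\eta|^2\quad\text{for all }\eta\in C_c^\infty(\Dbb),
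\end{equation}
and define
\[
Q(Y)=\int_\Dbb\big(4|\db Y|^2-V|Y|^2\big).
\]
We prove the following version of the two-multiplier inequality of \cite{DJYZ}. It requires no boundary values of $F$ and no bound on $\partial F$. This matters because $\nabla u$ is typically unbounded near $a$ and $b$.

\begin{prop}\label{twomult}
Suppose that $F\in C^\infty(\Dbb)$ satisfies
\[
\Delta F+VF=0,\qquad F(0)=0,\qquad\db F\in L^2(\Dbb),\qquad0<\int_\Dbb V|F|^2<\infty.
\]
Then there are locally Lipschitz functions $Y_+,Y_-$ on $\Dbb$, equal to $zF$ and $F/z$ respectively outside a compact subset of $\Dbb$, such that
\[
Q(Y_+)+Q(Y_-)<2Q(F).
\]
\end{prop}

Write $z=re^{i\theta}$ with $r=e^{-t}$, and put $s=\sinh t=(1-r^2)/(2r)$. Let $c_0=\db F(0)$, and let $\mathcal K$ be the set of $k\in C_c^\infty(\Dbb)$ that equal $2c_0\bar z$ near the origin. For $k\in\mathcal K$, define
\begin{equation}\label{Ypm}
Y_+=zF+\frac{1-|z|^2}{2\bar z}\,k,\qquad Y_-=\frac Fz-\frac{1-|z|^2}{2z}\,k,
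\end{equation}
\[
\mathcal E(k)=2\int_\Dbb s^2\big(|\db(2F-k)|^2+|\partial k|^2\big).
\]
Near the origin, $Y_+=zF+c_0(1-|z|^2)$ and $Y_-=(F-c_0\bar z)/z+c_0\bar z^2$. Both are Lipschitz there, by the Taylor expansion of $F$. Near the origin we also have $\partial k=0$ and $\db(2F-k)=O(r)$, so $\mathcal E(k)$ is finite. Likewise $I=\int_\Dbb Vs^2|F|^2$ is finite, and it is positive. Proposition \ref{twomult} follows at once from the next two lemmas.

\begin{lem}\label{identity}
For every $k\in\mathcal K$,
\[
Q(Y_+)+Q(Y_-)-2Q(F)=2\,\mathcal E(k)-2I-2\int_\Dbb Vs^2|F-k|^2.
\]
\end{lem}

\begin{proof}
We have $Y_+=e^{i\theta}(rF+sk)$ and $Y_-=e^{-i\theta}(F/r-sk)$. Since $1/r-r=2s$,
\begin{equation}\label{potential}
|Y_+|^2+|Y_-|^2=2|F|^2+2s^2\big(|F|^2+|F-k|^2\big).
\end{equation}
Put $g=\db F$ and $\kappa=k/\bar z$. Differentiating \eqref{Ypm} gives
\[
\db Y_+=e^{i\theta}\Big(rg+s\,\db k-\frac{\kappa}{2r}\Big),\qquad
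\db Y_-=e^{-i\theta}\Big(\frac gr-s\,\db k+\frac{r\kappa}2\Big).
\]
Therefore
\begin{equation}\label{kinetic}
|\db Y_+|^2+|\db Y_-|^2=2|g|^2+s^2\big(|2g-\db k|^2+|\partial k|^2\big)+R,
\end{equation}
where
\[
R=s^2\big(|\db k|^2-|\partial k|^2\big)+\tfrac12\cosh(2t)\,|\kappa|^2-\sinh(2t)\re(\bar\kappa\,\db k).
\]

It suffices to show that $\int_\Dbb R=0$. The area element is $r^2\,dt\,d\theta$, and
\[
z\partial=-\tfrac12(\partial_t+i\partial_\theta),\qquad\bar z\db=-\tfrac12(\partial_t-i\partial_\theta).
\]
Hence
\[
r^2R=s^2\im(\bar k_tk_\theta)+\tfrac12\cosh(2t)\,|k|^2+\sinh(2t)\Big(\tfrac14\partial_t|k|^2+\tfrac12\im(\bar kk_\theta)\Big).
\]
Let $M(t)=\int_0^{2\pi}|k|^2\,d\theta$ and $J(t)=\int_0^{2\pi}\im(\bar kk_\theta)\,d\theta$. Then $J'=2\int_0^{2\pi}\im(\bar k_tk_\theta)\,d\theta$, so
\[
\int_0^{2\pi}r^2R\,d\theta=\frac d{dt}\Big(\tfrac12s^2J+\tfrac14\sinh(2t)\,M\Big).
\]
The expression in parentheses vanishes for small $t$. For large $t$ we have $J=-M$ and $M=8\pi|c_0|^2e^{-2t}$, so it equals $\frac12se^{-t}M$ and tends to $0$. Thus $\int_\Dbb R=0$, and the lemma follows from \eqref{potential} and \eqref{kinetic}.
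\end{proof}

\begin{lem}\label{duality}
There is $k\in\mathcal K$ with $\mathcal E(k)<I$.
\end{lem}

\begin{proof}
For $k\in\mathcal K$, consider the $\Cbb^2$-valued field $\xi_k=\nabla F+i\nabla^\perp(k-F)$. A direct computation gives
\[
|\xi_k|^2=2|\db(2F-k)|^2+2|\partial k|^2,\qquad\dv\xi_k=-VF.
\]
In particular $\mathcal E(k)=\int s^2|\xi_k|^2$. Fix $k_0\in\mathcal K$ and put $\xi=\xi_{k_0}$. If $\eta\in C_c^\infty(\Dbb\setminus\{0\})$, then $k_0-i\eta\in\mathcal K$ and $\xi_{k_0-i\eta}=\xi+\nabla^\perp\eta$. It therefore suffices to prove that
\[
E:=\inf_\eta\int_\Dbb s^2|\xi+\nabla^\perp\eta|^2<I.
\]
We may assume $E>0$. In the $L^2$ space with weight $s^2$, let $\xi_*$ be the projection of $\xi$ onto the orthogonal complement of the fields $\nabla^\perp\eta$. Then $\sigma=s^2\xi_*$ is curl-free on $\Dbb\setminus\{0\}$, and
\begin{equation}\label{projection}
E=\int_\Dbb s^{-2}|\sigma|^2=\int_\Dbb\xi\cdot\bar\sigma.
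\end{equation}

Regard $\sigma$ as a closed $1$-form on the cylinder $\mathcal C=(0,\infty)\times S^1$ with coordinates $(t,\theta)$. The integrals in \eqref{projection} are conformally invariant, so they may be computed in the flat metric of $\mathcal C$. Since $\int_0^1s^{-2}\,dt=\infty$, the period of $\sigma$ must be zero. So $\sigma=dh$ with $h\in H^1_{\rm loc}(\mathcal C)$.

As $t\to0$, the function $h(t,\cdot)$ converges in $L^2(S^1)$. The limit is constant, because $\|h_\theta(t,\cdot)\|_{L^2(S^1)}\to0$ along a sequence. We normalize this constant to be $0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{decay}
\|h(t,\cdot)\|_{L^2(S^1)}^2\le\Big(\int_0^ts^2\Big)\Big(\int_{(0,t)\times S^1}s^{-2}|h_t|^2\Big)=o(t^3)\quad\text{as }t\to0.
\end{equation}

Set $\chi=h/s$. On $\mathcal C$ we have
\[
s^{-2}|\nabla h|^2=|\nabla\chi|^2+(1+2s^{-2})|\chi|^2+\partial_t\big(\coth t\,|\chi|^2\big).
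\]
Integrate over $\epsilon<t<T$. The boundary term at $T$ is non-negative, and the one at $\epsilon$ tends to $0$ by \eqref{decay}. Hence
\begin{equation}\label{hardy}
\|\chi\|_*^2:=\int_{\mathcal C}\Big(|\nabla\chi|^2+(1+2s^{-2})|\chi|^2\Big)\le E.
\end{equation}

Cutting off near $t=0$ and $t=\infty$ and mollifying, we obtain $\chi_j\in C_c^\infty(\mathcal C)$ with $\|\chi_j-\chi\|_*\to0$. The errors from the two cutoffs are controlled by the terms $s^{-2}|\chi|^2$ and $|\chi|^2$ in \eqref{hardy}. Since $\coth^2t=1+s^{-2}$, it follows that $\int s^{-2}|\nabla(s\chi_j)-\sigma|^2\to0$. Using \eqref{projection}, then $\dv\xi=-VF$, and then \eqref{subcritical}, we find
\[
E=\lim_j\int_\Dbb\xi\cdot\nabla(s\bar\chi_j)=\lim_j\int_\Dbb VsF\bar\chi_j
\le I^{1/2}\Big(\int_{\mathcal C}|\nabla\chi|^2\Big)^{1/2}.
\]
Because $\chi\ne0$, \eqref{hardy} gives $\int_{\mathcal C}|\nabla\chi|^2<E$. Thus $E<I^{1/2}E^{1/2}$, that is, $E<I$.
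\end{proof}

\section{The spectral criterion: proofs of Theorem \ref{mainthm}(a) and (b)}\label{spectral}

We now identify a vector field $(Y_1,Y_2)$ on $\Omega$ with the complex function $Y=Y_1-iY_2$. Then $2\db Y=\dv Y-i\curl Y$, and $\nabla u$ corresponds to $f=2\partial u$. Let
\[
\mathcal T=\{\alpha+i\beta:\alpha\in H^1_D,\ \beta\in H^1_N\}.
\]
Condition \eqref{weakbc} becomes
\begin{equation}\label{complexbc}
\re\int_\Omega\big(Y\db\Theta+\Theta\,\db Y\big)=0\quad\text{for all }\Theta\in\mathcal T.
\end{equation}

Let $\varphi:\Dbb\to\Omega$ be a conformal map. By Carath\'eodory's theorem it extends to a homeomorphism of the closures. Composition with $\varphi$ preserves Dirichlet integrals. By the two facts recalled at the start of Section \ref{fields}, it is an isomorphism $H^1(\Omega)\to H^1(\Dbb)$ that carries $H^1_A$ onto the corresponding space for the arc $\varphi^{-1}(A)$.

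\begin{lem}\label{multiplier}
Let $m\in C^\infty(\overline\Dbb;\Cbb)$ be real on $\partial\Dbb$ and holomorphic near $\partial\Dbb$. If $Y$ is locally Lipschitz on $\Omega$ and equals $(m\circ\varphi^{-1})f$ outside a compact subset of $\Omega$, then $Y$ is admissible.
\end{lem}

\begin{proof}
Compactly supported Lipschitz fields are admissible, so we may assume $Y=\tilde mf$, where $\tilde m=m\circ\varphi^{-1}$. The function $\tilde m$ is bounded and $\db\tilde m$ has compact support. Hence $Y$ and $\db Y=\tilde m\,\db f+f\,\db\tilde m$ are in $L^2(\Omega)$.

Let $\Theta\in\mathcal T$. On the disk, multiplication by $m$ preserves $H^1$ and multiplies traces by a real function. So $\tilde m\Theta\in\mathcal T$. Since
\[
Y\db\Theta+\Theta\,\db Y=f\,\db(\tilde m\Theta)+\tilde m\Theta\,\db f,
\]
condition \eqref{complexbc} for $Y$ follows from the same condition for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(b)]
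Suppose that $\nabla u(p)=0$ for some $p\in\Omega$, and choose $\varphi$ with $\varphi(0)=p$. Put $V=\lambda|\varphi'|^2$ and $F=f\circ\varphi$. Inequality \eqref{subcritical} holds because $H^1_0(\Omega)\subseteq H^1_D$. For a field $Y$ on $\Omega$, a change of variables gives
\begin{equation}\label{Qform}
Q(Y\circ\varphi)=\|\dv Y\|^2+\|\curl Y\|^2-\lambda\|Y\|^2.
\end{equation}
We have $\Delta f+\lambda f=0$ and $2\db f=-\lambda u$. It follows that $F$ satisfies the hypotheses of Proposition \ref{twomult}, and that
\[
Q(F)=\lambda^2\|u\|^2-\lambda\|\nabla u\|^2=0.
\]

Take $Y_\pm$ from that proposition, and set
\[
Z_1=\frac{Y_++Y_-}{\sqrt2},\qquad Z_2=\frac{i(Y_+-Y_-)}{\sqrt2}.
\]
By the parallelogram law,
\begin{equation}\label{negative}
Q(Z_1)+Q(Z_2)=Q(Y_+)+Q(Y_-)<0.
\end{equation}
Near $\partial\Dbb$, the functions $Z_1$ and $Z_2$ are the products of $F$ with $(z+1/z)/\sqrt2$ and $i(z-1/z)/\sqrt2$. These multipliers are holomorphic there and real on $\partial\Dbb$. After cutting them off near the origin, Lemma \ref{multiplier} shows that both fields $Z_j\circ\varphi^{-1}$ are admissible. Since $\lambda=\lambda(D)\le\lambda(N)$, Lemma \ref{divcurl} and \eqref{Qform} give $Q(Z_j)\ge0$ for $j=1,2$. This contradicts \eqref{negative}.
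\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(a)]
Combine part (b) with Proposition \ref{segment}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If an isometry $\rho$ of $\Omega$ maps $D$ into $N$, then $\lambda(D)=\lambda(\rho D)\le\lambda(N)$, and (b) applies.

For the second assertion, fix two open boundary arcs $A_1,A_2$ at positive distance from each other. Let $\operatorname{diam}D<\delta$. If $\delta$ is small, then $N$ contains $A_1$ or $A_2$, so $\lambda(N)\ge\min_j\lambda(A_j)>0$. On the other hand, the test function
\[
q\mapsto\min\Big\{1,\frac{2\log^+(|q-a|/\delta)}{\log(1/\delta)}\Big\}
\]
gives $\lambda(D)\le C(\Omega)/\log(1/\delta)$. So (b) applies when $\delta$ is small enough.
\end{proof}

\section{Convex Neumann arcs: proof of Theorem \ref{mainthm}(c)}\label{convex}

Suppose first that $\Omega$ is convex with angles at most $\pi/2$ at $a$ and $b$. The normal turns monotonically through $2\pi$ along $\partial\Omega$, and it jumps by at least $\pi/2$ at each of $a$ and $b$. Hence a normal on $N$ and a normal on $D$ differ by a rotation through an angle in $[\pi/2,3\pi/2]$. The more general hypothesis of (c) is therefore satisfied, and we assume only that hypothesis from now on.

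\begin{lem}\label{geometry}
For each $p\in\Omega$ there are Cartesian coordinates $(x,y)$ centered at $p$ and an arc $\Sigma\subseteq\partial\Omega$ containing $\overline D$ such that $x$ is monotone along $\Sigma$ and
\[
x\nu_x\le0\ \text{ a.e. on }N\cap\Sigma,\qquad x\nu_x\ge0\ \text{ a.e. on }N\setminus\Sigma.
\]
\end{lem}

\begin{proof}
Let $K$ be the closed convex hull of $\Omega$. Orient $\partial\Omega$ positively, with $N$ running from $a$ to $b$. As an arc of $\partial K$, the curve $\overline N$ has one-sided unit tangents at every point. They turn monotonically, with jumps smaller than $\pi$. If $\tau$ is any one of these tangents, the hypothesis on the normals implies that
\begin{equation}\label{graph}
q'\mapsto\tau\cdot q'\ \text{ is non-increasing along }D.
\end{equation}
In particular $\tau\cdot(b-a)\ge0$. So the tangents of $N$ lie in a closed half circle, and $N$ turns by at most $\pi$ in total.

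Let $\tau_a$ be the tangent of $N$ at $a$. As $q'$ goes once around $\partial\Omega$ starting from $a$, the function $\tau_a\cdot(q'-a)$ is first non-decreasing and then non-increasing, by the bound on the turning and \eqref{graph}. It starts and ends at $0$, so it is non-negative on $K$ and positive at $p$. Thus the distance to $p$ decreases as one leaves $a$ along $N$. The same is true at $b$. Hence a point $q$ of $\overline N$ nearest to $p$ lies in $N$.

The vector $p-q$ lies in the interior of the tangent cone of $K$ at $q$, and it makes a non-acute angle with both edges of this cone. This is possible only if the cone is a half plane and $p-q$ is normal to its boundary. Choose positively oriented coordinates with $p=(0,0)$ and $q=(0,d)$, where $d>0$. The tangent at $q$ is then $(-1,0)$, so $x$ is non-decreasing along $D$ by \eqref{graph}.

Let $N_1$ be the part of $N$ from $q$ to $b$. Since $N$ turns by at most $\pi$, we have $\nu_x\le0$ on $N_1$, and along $N_1$ the coordinate $x$ starts at $0$, is first non-increasing, and is then non-decreasing. So $N_1\cap\{x>0\}$ is either empty or a final subarc of $N_1$ along which $x$ is non-decreasing. Similarly, on the part $N_2$ from $a$ to $q$ we have $\nu_x\ge0$, and $N_2\cap\{x<0\}$ is either empty or an initial subarc along which $x$ is non-decreasing. The arc
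\[
\Sigma=(N_1\cap\{x>0\})\cup\overline D\cup(N_2\cap\{x<0\})
\]
has the required properties.
\end{proof}

Suppose now that $p\in\Omega$ is a critical point of $u$, and use the coordinates of Lemma \ref{geometry}. Put $\omega=\sqrt\lambda$ and
\[
w=u(p)\cos(\omega x),\qquad v=u-w,\qquad S=\Big\{|x|<\frac\pi{2\omega}\Big\},\qquad\Gamma=\Sigma\cap S.
\]
Since $x$ is monotone along $\Sigma$, the set $\Gamma$ is an arc or is empty. In $S$ we have $w>0$, and $\partial_\nu w=-u(p)\omega\sin(\omega x)\nu_x$ has the sign of $-x\nu_x$. Therefore
\begin{equation}\label{signs}
\begin{gathered}
v<0\ \text{ on }\overline D\cap S,\qquad v=u\ \text{ on }\overline\Omega\cap\partial S,\\
\partial_\nu w\ge0\ \text{ a.e. on }N\cap\Gamma,\qquad\partial_\nu w\le0\ \text{ a.e. on }(N\cap S)\setminus\Gamma.
\end{gathered}
\end{equation}
A \emph{nodal domain} is a component $W$ of $\Omega\cap\{v\ne0\}$. Its \emph{contact set} is
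\[
T(W)=\{q\in\partial\Omega\cap\overline W:v(q)\ne0\}.
\]
Each $q\in T(W)$ has a neighborhood whose intersection with $\Omega$ lies in $W$, because $v$ is continuous on $\overline\Omega$ and the boundary is Lipschitz.

\begin{lem}\label{nodal}
There is no nodal domain $W$ such that $T(W)\cap D=\emptyset$ and $v\,\partial_\nu w\ge0$ a.e. on $T(W)$.
\end{lem}

\begin{proof}
Suppose $W$ is such a domain. Let $\zeta=v$ in $W$ and $\zeta=0$ in $\Omega\setminus W$. Then $\zeta\in H^1(\Omega)$ extends continuously to $\overline\Omega$, and its boundary values vanish off $T(W)$. In particular $\zeta\in H^1_D$. The weak form of \eqref{efcn} and Green's formula for $w$ give
\[
\int_\Omega|\nabla\zeta|^2=\int_\Omega\nabla(u-w)\cdot\nabla\zeta=\lambda\int_\Omega\zeta^2-\int_{T(W)}v\,\partial_\nu w\le\lambda\int_\Omega\zeta^2.
\]
So $\zeta$ is a non-zero multiple of $u$. This is impossible, since $\zeta(p)=0$.
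\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(c)]
We first check that $v\not\equiv0$. If $u=w$, then $\Omega\subseteq S$, and the connected set $D$ lies on one side of $S$, say the left one. The Neumann condition then gives $\nu_x=0$ a.e. on $\partial\Omega\cap\{x>0\}$. By the divergence theorem for the field $(\max\{x,0\},0)$, the set $\Omega\cap\{x>0\}$ has zero area. This is false, since $p\in\Omega$.

Thus $v$ is a non-trivial solution of $\Delta v+\lambda v=0$ with $v(p)=0$ and $\nabla v(p)=0$. By the local structure of planar nodal sets \cite{cheng}, the zero set of $v$ divides a neighborhood of $p$ into at least four sectors, on which the sign of $v$ alternates. Choose two negative sectors, and let $W_1,W_2$ be the nodal domains containing them.

By \eqref{signs}, each $W_j$ and its contact set lie in $S$. If $T(W_j)$ missed $\Gamma$, it would be contained in $(N\cap S)\setminus\Gamma$, and we would have $v\,\partial_\nu w\ge0$ a.e. on it. Lemma \ref{nodal} excludes this. So both contact sets meet $\Gamma$.

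We construct a Jordan curve $\gamma$ that arrives at $p$ through one of the chosen sectors and leaves through the other. If $W_1=W_2$, we take $\gamma$ in $W_1\cup\{p\}$. Otherwise, we join $p$ to a point of $T(W_j)\cap\Gamma$ by a simple path through $W_j$, for $j=1,2$, and we close up the curve with the subarc of $\Gamma$ between the two endpoints. In either case
\[
\gamma\subseteq\overline\Omega\cap S,\qquad\gamma\cap\partial\Omega\subseteq\Gamma,\qquad v\le0\ \text{ on }\gamma\cap\Omega.
\]
Since $\Omega$ is a Jordan domain, the region $U$ enclosed by $\gamma$ lies in $\Omega$.

There is a positive sector at $p$ on each side of $\gamma$, so one of them lies in $U$. The nodal domain $W$ containing it cannot meet $\gamma$. Hence $W\subseteq U$ and $T(W)\subseteq\Gamma$. As $v>0$ on $T(W)$, \eqref{signs} shows that $T(W)$ misses $D$ and that $v\,\partial_\nu w\ge0$ a.e. on $T(W)$. This contradicts Lemma \ref{nodal}.
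\end{proof}

\section{Domains with hot spots: proof of Proposition \ref{sharp}}\label{examples}

\begin{proof}[Proof of (i)]
Let $\epsilon=\tan(\vartheta-\pi/2)\in(0,1)$, and take
\[
\Omega=\{0<y<L,\ |x|<1+\epsilon y\},\qquad N=(-1,1)\times\{0\}.
\]
As $L\to\infty$ the inradius tends to infinity, so $\lambda\to0$. Fix $H$ with $1/H+\epsilon<1$, and let $L>H$. Normalize $u$ by $\max u=1$. On $\Omega'=\Omega\cap\{y<H\}$ consider
\[
B=\frac{y^2}{H^2}+\Big(\frac1{H^2}+\frac\lambda2\Big)\big((1+\epsilon H)^2-x^2\big).
\]
Then $-\Delta B=\lambda\ge-\Delta u$ in $\Omega'$. Also $\partial_\nu B=0$ on $N$, and $B\ge u$ on the rest of $\partial\Omega'$. Testing with $(u-B)^+$ shows that $u\le B$ in $\Omega'$. On $N$ this gives
\[
u\le\Big(\frac1H+\epsilon\Big)^2+\frac\lambda2(1+\epsilon H)^2,
\]
which is less than $1$ when $L$ is large. Since $u=0$ on $\overline D$, the maximum is attained in $\Omega$.
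\end{proof}

\begin{proof}[Proof of (ii) and of the last assertion]
We use the following result of Li and Yao \cite[Theorem 1.5 and Corollary 1.6]{LY} and Hatcher \cite[Proposition 7.5]{hatcher}. Suppose that a triangle has one Dirichlet edge, that the opposite angle is obtuse, and that the two Neumann edges have different lengths. Then the first mixed eigenfunction attains its maximum in the interior of the longer Neumann edge.

Let $\alpha=\gamma/2$, and choose $\beta$ with $\alpha<\beta<\pi/2-\alpha$. Take a triangle $OAB$ with angle $\alpha$ at $O$, angle $\beta$ at $B$, and Dirichlet edge $OB$. Its angle at $A$ is obtuse, and $OA$ is the longer Neumann edge. Reflecting across $OA$ gives a quadrilateral $OBAB'$ with a reflex vertex at $A$. Let $D$ consist of the two edges at $O$. They meet at angle $\gamma$, and the angles at $B$ and $B'$ equal $\beta<\pi/2$. The even extension of the eigenfunction of the triangle is a positive solution of \eqref{efcn}, so it is the first mixed eigenfunction of the quadrilateral. Its maximum lies on the open segment $OA$, which is interior. This proves (ii).

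Finally, let $\alpha$ and $\beta$ tend to $\pi/4$. After scaling and rotating, the quadrilaterals are images of the triangle $\{x>0,\ y>0,\ x+y<\pi\}$ under piecewise affine maps that converge to the identity in the bi-Lipschitz sense. Under these maps $N$ corresponds to the hypotenuse. Hence both eigenvalues converge to those of this triangle. There $\lambda(D)=2$, with eigenfunction $\sin x\sin y$, and $\lambda(N)=1$, with eigenfunction $\cos x+\cos y$. So $\lambda(D)/\lambda(N)\to2$ along a family of domains with interior maxima.
\end{proof}

\end{document}
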